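\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cV}{\mathcal V}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of logarithmic ultra-analyticity]{A Short Proof of Sharp Logarithmic Ultra-analyticity for Fractional Elliptic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11; 35B65; 35A20}
\keywords{Fractional Laplacian, ultra-analyticity, majorant series, Neumann series}

\begin{document}

\begin{abstract}
Solutions of $\Lambda^su=Vu$ with an ultra-analytic potential are in general less regular than the potential. Dong, Hu and Wang recently measured this loss by a sharp logarithmic bound on the derivatives of $u$ in $L^p$. We give a short self-contained proof of their theorem, based on the Leibniz rule, Young's convolution inequality and a geometric series. One argument covers all $s>0$, all $1\le p\le\infty$ and all orders of ultra-analyticity. It keeps the optimal logarithmic power and leading constant, and it improves the dependence on the amplitude of $V$. The method also yields their theorems on general radial multipliers and on an invariant ultra-analytic class.
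\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and scope}

An elliptic equation with analytic coefficients has analytic solutions \cite{MN}, and there are similar results for nonlocal operators \cite{BlattNonlocal,DFSS}. For classes smaller than the analytic class, the solution may fail to be as regular as the coefficients. Dong and Wang \cite{DW} showed this for second order equations whose lower-order coefficients have exponential type, and found the optimal derivative bounds. Dong, Hu and Wang \cite{DHW} then obtained sharp bounds for
\[
 \Lambda^su=Vu\quad\text{in }\R^n,\qquad \Lambda=(-\Delta)^{1/2},
\]
for every $s>0$ and a larger class of potentials.

Our purpose is to give a simpler proof of their main result, \cite[Theorem 1.1]{DHW}. That proof is contained entirely in Section~\ref{sec-fractional} and uses no result from \cite{DHW} or \cite{DW}. The last two sections apply the method to Theorems 1.2 and 1.3 of \cite{DHW}.

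\subsection{The fractional estimate}

Functions may be complex-valued, $\N=\{0,1,2,\dots\}$, and $\|\cdot\|_p$ is the norm of $L^p(\R^n)$. The hypothesis on the potential is that, for some $A_0,M>0$ and $0\le\kappa<1$,
\begin{equation}\label{eq-V}
 \|D^\alpha V\|_\infty\le A_0M^{|\alpha|}(\alpha!)^\kappa,\qquad \alpha\in\N^n.
\end{equation}
As usual, $u\in L^p$ is a distributional solution if $\int u\,\Lambda^s\zeta=\int Vu\,\zeta$ for all $\zeta\in C_c^\infty$. Since $\Lambda^s$ maps the Schwartz class continuously into $L^1\cap L^\infty$, the identity then holds for all Schwartz functions $\zeta$. We use it only when $\widehat\zeta\in C_c^\infty(\R^n\setminus\{0\})$.

\begin{theorem}[Fractional estimate]\label{thm-main}
Suppose that $V$ satisfies \eqref{eq-V}, that $s>0$ and $1\le p\le\infty$, and that $u$ is a distributional solution of $\Lambda^su=Vu$ with $\|u\|_p=1$. Given $\theta>1$, there is a constant $C_\theta=C(n,s,\kappa,\theta)$ such that
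\begin{equation}\label{eq-main}
 \|D^\alpha u\|_p\le C_\theta
 \left[\theta M\Big(\frac{1-\kappa}{s}\Big)^{1-\kappa}+A_0^{1/s}\right]^{|\alpha|}
 \frac{|\alpha|!}{\big(\log(|\alpha|+e)\big)^{(1-\kappa)|\alpha|}},
 \qquad\alpha\in\N^n.
\end{equation}
\end{theorem}

In \cite[Theorem 1.1]{DHW}, the second term in the bracket is $K_\theta(1+A_0^{1/s})^{n+1}$, and the constants may also depend on $p$. Thus \eqref{eq-main} contains that theorem, with $K_\theta=1$. The power $A_0^{1/s}$ cannot be lowered, as one sees from $u=e^{irx_1}$, $V=A_0=r^s$, $p=\infty$ and $r\to\infty$. The exponent of the logarithm and the factor $((1-\kappa)/s)^{1-\kappa}$ are optimal by the periodic examples of \cite[Proposition 4.1]{DHW}, which we do not repeat.

\subsection{The nonlocal estimate}

Let $\varphi(D)$ be the Fourier multiplier with symbol $\varphi(|\xi|)$, and put $L_\varphi(r)=\log(e+\varphi(r))$. The admissible symbols and the meaning of the equation are given in Section~\ref{sec-general}. The next statement is \cite[Theorem 1.2]{DHW}, with the additive constant in the bracket equal to $1$.

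\begin{theorem}[Radial multipliers]\label{thm-general}
Suppose that $V$ satisfies \eqref{eq-V}, that $\varphi$ is admissible and $1\le p\le\infty$, and that $\varphi(D)u=Vu$ with $\|u\|_p=1$. Given $\theta>1$, there is a constant $C$, determined by $n,\kappa,\theta,A_0$ and the admissibility constants, such that
\begin{equation}\label{eq-general}
 \|D^\alpha u\|_p\le C\big[\theta(1-\kappa)^{1-\kappa}M+1\big]^{|\alpha|}
 \frac{|\alpha|!}{L_\varphi(|\alpha|+e)^{(1-\kappa)|\alpha|}},\qquad\alpha\in\N^n.
\end{equation}
This applies to $\varphi(r)=\log(e+r)$, for which $L_\varphi$ is a double logarithm.
\end{theorem}

\subsection{Invariant classes}

For a positive sequence $L=(L_k)_{k\ge0}$, let $\mathcal U_L^p$ consist of the smooth functions $f$ such that, for some $A,C>0$,
\begin{equation}\label{eq-class}
 \|D^\alpha f\|_p\le CA^{|\alpha|}\,\frac{|\alpha|!}{L_{|\alpha|}^{|\alpha|}},\qquad\alpha\in\N^n.
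\end{equation}
Fix $C_*>1$, and let $\log^*x$ be the least $j\ge0$ for which the $j$-fold iterated logarithm of $x$ is at most $C_*$. The following is \cite[Theorem 1.3]{DHW}.

\begin{theorem}[An invariant class]\label{thm-invariant}
Take $s,\gamma>0$, $1\le p\le\infty$ and $L_k=(1+\log^*(k+e))^\gamma$. For $V\in\mathcal U_L^\infty$, all distributional solutions $u\in L^p$ of $\Lambda^su=Vu$ lie in $\mathcal U_L^p$.
\end{theorem}

\subsection{Strategy of proof}

Two ideas are taken from \cite{DHW}. One is to bound an analytic norm of radius $\sigma$ by splitting $u$ at a frequency $N$ so large that the gain $N^{-s}$ outweighs the cost of multiplication by $V$. The other is the choice of $\sigma$, proportional to $(\log(m+e))^{1-\kappa}$, for derivatives of order $m$.

The simplification comes from the norm. In \cite{DHW} it is defined by an exponential weight in frequency, and most of the work goes into multiplication by $V$. The potential is cut into thin annular pieces, their decay is estimated with a nearly optimal constant, and localized product estimates are summed through a Legendre transform. The case $\kappa=0$ is handled by the Paley--Wiener theorem. There is one argument for $p=2$, and another for $p\ne2$ that uses frequency cubes of a size adapted to $M$. Both need truncated weights, and both end by converting frequency decay back into derivative bounds.

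We work instead with the norm $\sup_\alpha\sigma^{|\alpha|}\|D^\alpha f\|_p/|\alpha|!$, and none of these steps is needed. By the Leibniz rule, multiplication by $V$ costs at most
\[
 A_0\sum_{k\ge0}\frac{(\sigma M)^k}{(k!)^{1-\kappa}},
\]
and the growth of this series already gives the sharp constant. The operator $\Lambda^s$ enters only through one integrable kernel. Crude bounds for that kernel suffice, because they change $N$ only by a constant factor. Finally, a Neumann series proves at once that the norm of $u$ is finite and that it obeys the required bound.

\subsection{Connections with earlier work}

The tools are classical. Norms of this kind and their product inequality belong to Cauchy's method of majorants, which Blatt \cite{BlattElliptic,BlattNonlocal} used to prove analyticity for elliptic and integro-differential equations. Bona and Li \cite{BL} derived the analyticity of solitary waves from convolution equations. For semilinear elliptic equations, Biagioni and Gramchev \cite{BG} worked in $L^p$-based Banach spaces of Gevrey functions, and Cappiello, Gramchev and Rodino \cite{CGR} used iteration schemes in spaces of entire functions. Neumann series in weighted spaces appear in P\"oschel's treatment of Hill's equation \cite{Po}.

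The proof in \cite{DW}, which concerns $s=2$ and $\kappa=0$ and allows a gradient term, also starts from the Leibniz rule. It carries the logarithmic weight through an induction, which requires a fine asymptotic analysis of the resulting sums, and for $n\ge2$ it treats $p=1$, $1<p<\infty$ and $p=\infty$ separately. We avoid those sums by keeping $\sigma$ fixed until the last step.

Sections~\ref{sec-fractional}, \ref{sec-general} and \ref{sec-invariant} contain the proofs of Theorems~\ref{thm-main}, \ref{thm-general} and \ref{thm-invariant}, in this order.

\section{Proof of Theorem \ref{thm-main}}\label{sec-fractional}

\subsection{The majorant norm}

For $\sigma>0$ put
\[
 \|f\|_{p,\sigma}=\sup_{\alpha\in\N^n}\frac{\sigma^{|\alpha|}}{|\alpha|!}\|D^\alpha f\|_p,
 \qquad
 \cV(\sigma)=\sum_{k\ge0}\frac{v_k\sigma^k}{k!},
 \quad\text{where } v_k=\max_{|\beta|=k}\|D^\beta V\|_\infty .
\]
The smooth functions with $\|f\|_{p,\sigma}<\infty$ form a Banach space $X_{p,\sigma}$, and $\|f\|_p\le\|f\|_{p,\sigma}$. Write $g_R(x)=R^ng(Rx)$, so that $\|g_R\|_1=\|g\|_1$ and $\widehat{g_R}(\xi)=\widehat g(\xi/R)$. Fix a radial Schwartz function $\eta$ with $\widehat\eta=1$ on $\{|\xi|\le1\}$ and $\widehat\eta=0$ on $\{|\xi|\ge2\}$.

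\begin{lemma}[Products and convolutions]\label{lem-norm}
There is $c_0=c_0(n)$ such that, for $f\in X_{p,\sigma}$, $g\in L^1$, $h\in L^p$ and $N>0$,
\begin{align}
 \|Vf\|_{p,\sigma}&\le\cV(\sigma)\|f\|_{p,\sigma},\label{eq-product}\\
 \|g*f\|_{p,\sigma}&\le\|g\|_1\|f\|_{p,\sigma},\label{eq-young}\\
 \|\eta_N*h\|_{p,\sigma}&\le c_0e^{c_0\sigma N}\|h\|_p.\label{eq-low}
\end{align}
\end{lemma}

\begin{proof}
Let $|\alpha|=m$. Comparing coefficients in $\prod_l(1+t)^{\alpha_l}=(1+t)^m$ gives $\sum_{\beta\le\alpha,\,|\beta|=k}\binom\alpha\beta=\binom mk$. Hence, by the Leibniz rule,
\[
 \|D^\alpha(Vf)\|_p\le\sum_{k=0}^m\binom mk v_k\frac{(m-k)!}{\sigma^{m-k}}\|f\|_{p,\sigma}
 \le\frac{m!}{\sigma^m}\,\cV(\sigma)\|f\|_{p,\sigma}.
\]
This is \eqref{eq-product}. Young's inequality applied to $g*D^\alpha f$ gives \eqref{eq-young}.

The last estimate is a form of Bernstein's inequality. Since $\eta=\eta*\eta_2$, we have $\|\partial_lD^\alpha\eta\|_1\le\|D^\alpha\eta\|_1\|\partial_l\eta_2\|_1$. By induction, $\|D^\alpha\eta\|_1\le c_0^{m+1}$ with $c_0=\|\eta\|_1+\max_l\|\partial_l\eta_2\|_1$. Therefore $\|D^\alpha(\eta_N*h)\|_p\le c_0(c_0N)^m\|h\|_p$, and \eqref{eq-low} follows from $x^m/m!\le e^x$.
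\end{proof}

\subsection{The Neumann series}

\begin{proposition}[Majorant estimate]\label{prop-main}
There is $c_1=c_1(n,s)$ with the following property. If $u\in L^p$ solves $\Lambda^su=Vu$, and $\sigma,N>0$ satisfy $N^s\ge2c_1\cV(\sigma)$, then $u\in X_{p,\sigma}$ and
\begin{equation}\label{eq-majorant}
 \|u\|_{p,\sigma}\le2c_0e^{c_0\sigma N}\|u\|_p.
\end{equation}
\end{proposition}

\begin{proof}
Define $\psi$ by $\widehat\psi(\xi)=|\xi|^{-s}\big(\widehat\eta(\xi/2)-\widehat\eta(\xi)\big)$. Then $\widehat\psi\in C_c^\infty(\R^n\setminus\{0\})$ and $\Lambda^s(R^{-s}\psi_R)=\eta_{2R}-\eta_R$. Testing the equation with $R^{-s}\psi_R(x-\cdot)$ gives
\[
 \eta_{2R}*u-\eta_R*u=R^{-s}\psi_R*(Vu).
\]
Sum over $R=N,2N,4N,\dots$. The left side telescopes, and $\eta_R*u\to u$ in distributions as $R\to\infty$. Thus
\begin{equation}\label{eq-fixed}
 u=\eta_N*u+G*(Vu),\qquad G=\sum_{j\ge0}(2^jN)^{-s}\psi_{2^jN}.
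\end{equation}
The series converges in $L^1$, and $\|G\|_1\le c_1N^{-s}$ with $c_1=\|\psi\|_1/(1-2^{-s})$.

Let $Tf=G*(Vf)$. By \eqref{eq-product} and \eqref{eq-young}, the norm of $T$ on $X_{p,\sigma}$ is at most $c_1N^{-s}\cV(\sigma)\le\frac12$. The same bound holds on $L^p$, because $\|V\|_\infty\le\cV(\sigma)$. Iterating \eqref{eq-fixed}, we therefore get
\[
 u=\sum_{k\ge0}T^k(\eta_N*u)\quad\text{in }L^p.
\]
By \eqref{eq-low}, the $k$th term has norm at most $2^{-k}c_0e^{c_0\sigma N}\|u\|_p$ in $X_{p,\sigma}$. So the series also converges in $X_{p,\sigma}$, and \eqref{eq-majorant} follows.
\end{proof}

\subsection{Choice of the radius}

Set
\begin{equation}\label{eq-parameters}
 \nu=1-\kappa,\qquad\lambda=\theta^{1/3}>1,\qquad q=\lambda^{-1/\nu}<1 .
\end{equation}
We first note that, under \eqref{eq-V}, for every $t>0$,
\begin{equation}\label{eq-growth}
 \sigma M\le\lambda^{-2}(t/\nu)^\nu
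 \quad\Longrightarrow\quad
 \cV(\sigma)\le\frac{\lambda}{\lambda-1}A_0e^{qt}.
\end{equation}
Indeed, the hypothesis reads $\sigma M\le\lambda^{-1}(qt/\nu)^\nu$. Using $\beta!\le|\beta|!$ and then $x^k/k!\le e^x$, we find
\[
 \cV(\sigma)\le A_0\sum_{k\ge0}\frac{(\sigma M)^k}{(k!)^\nu}
 \le A_0\sum_{k\ge0}\lambda^{-k}\left(\frac{(qt/\nu)^k}{k!}\right)^{\nu}
 \le A_0e^{qt}\sum_{k\ge0}\lambda^{-k}.
\]

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $m=|\alpha|$ and $\ell=\log(m+e)$, and choose
\[
 B=\lambda^3M(\nu/s)^\nu+A_0^{1/s},\qquad
 \sigma=\frac{\lambda\ell^\nu}{B},\qquad
 N=c_2A_0^{1/s}(m+e)^q,
\]
where $c_2=\big(2c_1\lambda/(\lambda-1)\big)^{1/s}$. The first term of $B$ ensures that $\sigma M\le\lambda^{-2}(s\ell/\nu)^\nu$. So \eqref{eq-growth} with $t=s\ell$ gives $2c_1\cV(\sigma)\le N^s$, and Proposition~\ref{prop-main} applies. The second term of $B$ and the inequality $q<1$ ensure that
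\[
 c_0\sigma N\le c_0c_2\lambda\big(\log(m+e)\big)^\nu(m+e)^q\le m\log\lambda+c_3
\]
for all $m\ge0$, where $c_3$ depends only on $n,s,\kappa,\theta$. Consequently,
\[
 \|D^\alpha u\|_p\le\frac{m!}{\sigma^m}\|u\|_{p,\sigma}
 \le2c_0e^{c_3}\,\frac{\lambda^m\,m!}{\sigma^m}
 =2c_0e^{c_3}\,B^m\frac{m!}{\ell^{\nu m}},
\]
which is \eqref{eq-main}.
\end{proof}

\section{Proof of Theorem \ref{thm-general}}\label{sec-general}

The following class of symbols is that of \cite[Definition 3.1]{DHW}, except that at least $n+2$ derivatives are required there.

\begin{definition}[Admissible symbols]\label{def-admissible}
Consider a nondecreasing unbounded function $\varphi:[0,\infty)\to[0,\infty)$ that is positive and of class $C^{n+1}$ on $(0,\infty)$. Put $\Phi_\varphi(t)=\inf\{R\ge0:\varphi(R)\ge t\}$. We call $\varphi$ \emph{admissible} when:
\begin{enumerate}
\item[(i)] to each $a\in(0,1)$ and $A\ge1$ there correspond $\rho\in(0,1)$ and $C>0$ with
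\[
 \Phi_\varphi\big(A(e+\varphi(r))^a\big)\le C(e+r)^\rho,\qquad r\ge0;
\]
\item[(ii)] there is $b>0$ with $|(r\partial_r)^j\varphi(r)|\le b\,\varphi(r)$ for $r>0$ and $1\le j\le n+1$.
\end{enumerate}
The numbers $\rho$, $C$ and $b$ are the admissibility constants.
\end{definition}

Integration by parts shows that a function $\mu\in C^{n+1}$ supported in a fixed ball satisfies
\begin{equation}\label{eq-ibp}
 |\mathcal F^{-1}\mu(x)|\le C\|\mu\|_{C^{n+1}}(1+|x|)^{-n-1}.
\end{equation}
In particular, $\varphi(D)\zeta\in L^1\cap L^\infty$ when $\widehat\zeta\in C_c^\infty(\R^n\setminus\{0\})$. All that we require of a solution $u\in L^p$ is that $\langle u,\varphi(D)\zeta\rangle=\langle Vu,\zeta\rangle$ for such $\zeta$, where $\langle f,g\rangle=\int fg$.

The role of $R^{-s}\psi_R$ is now played by the even kernel $g^R$ defined by
\[
 \widehat{g^R}(\xi)=\frac{\widehat\eta(\xi/(2R))-\widehat\eta(\xi/R)}{\varphi(|\xi|)}.
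\]
There is one new difficulty. The series $\sum_j1/\varphi(2^jN)$ may diverge, so we cannot simply sum these kernels in $L^1$. Their sum nevertheless acts boundedly on $X_{p,\sigma}$.

\begin{lemma}[High-frequency inverse]\label{lem-Q}
Let $\sigma N\ge1$ and $1\le p\le\infty$. For $f\in X_{p,\sigma}$, the series $Qf=\sum_{j\ge0}g^{2^jN}*f$ converges in every $W^{m,p}$, and
\[
 \|Qf\|_{p,\sigma}\le\frac{c_4}{\varphi(N)}\|f\|_{p,\sigma},\qquad c_4=c_4(n,b).
\]
\end{lemma}

\begin{proof}
By (ii) and monotonicity, the functions $\varphi(R)\widehat{g^R}(R\,\cdot)$ are bounded in $C^{n+1}$, uniformly in $R$. They are supported in $\{1\le|\xi|\le4\}$. Write $g^R=\sum_l\partial_lh_l^R$, where $\widehat{h_l^R}=-i\xi_l|\xi|^{-2}\widehat{g^R}$. Scaling and \eqref{eq-ibp} give
\[
 \|g^R\|_1+R^{-1}\|\partial_lg^R\|_1+R\|h_l^R\|_1\le\frac{C}{\varphi(R)}.
\]
Let $|\alpha|=m$, $R\ge N$ and $\tau=\sigma R/(m+1)$. Then
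\[
 \frac{\sigma^m}{m!}\|D^\alpha(g^R*f)\|_p\le\frac{C}{\varphi(N)}\min\{\tau,\tau^{-1}\}\,\|f\|_{p,\sigma}.
\]
The bound with $\tau^{-1}$ follows from $D^\alpha(g^R*f)=\sum_lh_l^R*\partial_lD^\alpha f$. For $m\ge1$, the bound with $\tau$ follows by placing one of the $m$ derivatives on $g^R$. For $m=0$, it follows from the estimate of $\|g^R\|_1$, since then $\tau\ge1$. Finally, the sum of $\min\{\tau,\tau^{-1}\}$ over $R=2^jN$ is at most $4$.
\end{proof}

\begin{proposition}[Majorant estimate for $\varphi(D)$]\label{prop-general}
If $u\in L^p$ solves $\varphi(D)u=Vu$, and if $\sigma N\ge1$ and $\varphi(N)\ge2c_4\cV(\sigma)$, then \eqref{eq-majorant} holds.
\end{proposition}

\begin{proof}
Let $p'$ be the conjugate exponent. By \eqref{eq-product} and Lemma~\ref{lem-Q}, the operators $QV$ on $X_{p,\sigma}$ and $VQ$ on $X_{p',\sigma}$ have norm at most $\frac12$. Hence the equation $w=\eta_N*u+Q(Vw)$ has a solution $w\in X_{p,\sigma}$, and $\|w\|_{p,\sigma}\le2c_0e^{c_0\sigma N}\|u\|_p$ by \eqref{eq-low}. We show by duality that $u=w$.

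Take $\zeta$ with $\widehat\zeta\in C_c^\infty(\R^n\setminus\{0\})$ equal to $1$ on $\{R\le|\xi|\le4R\}$. The equation gives $(\varphi(D)\zeta)*u=\zeta*(Vu)$. Convolving with $g^R$, we obtain
\[
 \eta_{2R}*u-\eta_R*u=g^R*(Vu).
\]
Pair this with $f\in X_{p',\sigma}$, move the even kernels onto $f$, and sum over $R=2^jN$. Since $\|\eta_R*f-f\|_{p'}\le CR^{-1}\|\nabla f\|_{p'}\to0$, the result is
\[
 \langle u,f-VQf\rangle=\langle\eta_N*u,f\rangle.
\]
The same identity holds with $w$ in place of $u$ on the left, because $\langle Q(Vw),f\rangle=\langle Vw,Qf\rangle$. As $I-VQ$ is invertible on $X_{p',\sigma}$, the function $u-w$ annihilates that space. By \eqref{eq-low}, the space contains $\eta_R*h$ for all Schwartz functions $h$ and all $R>0$. Letting $R\to\infty$ gives $u=w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
Keep the notation \eqref{eq-parameters}, and put
\[
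 m=|\alpha|,\qquad\ell=L_\varphi(m+e)\ge1,\qquad B=\lambda^3\nu^\nu M+1,\qquad\sigma=\frac{\lambda\ell^\nu}{B}.
\]
Let $a=(1+q)/2$. Choose $A\ge1$, independent of $m$ and $M$, such that
\[
 At^{-b}e^{at}\ge\frac{2c_4\lambda}{\lambda-1}A_0e^{qt}\qquad\text{for all }t\ge1.
\]
Set $R=1+\Phi_\varphi(Ae^{a\ell})$ and $N=R/\ell+1/\sigma$. Integrating $r\varphi'\le b\varphi$ and using \eqref{eq-growth} with $t=\ell$, we get
\[
 \varphi(N)\ge\varphi(R/\ell)\ge\ell^{-b}\varphi(R)\ge A\ell^{-b}e^{a\ell}\ge2c_4\cV(\sigma).
\]
Since $\sigma\le\lambda\ell$, we also have $1\le\sigma N\le1+\lambda R$. Condition (i) with $r=m+e$ gives $R\le1+C(m+2e)^\rho$ with $\rho<1$. Hence $c_0\sigma N\le m\log\lambda+C$, and Proposition~\ref{prop-general} yields
\[
 \|D^\alpha u\|_p\le C\,\frac{\lambda^m\,m!}{\sigma^m}=CB^m\frac{m!}{\ell^{\nu m}}.
\]
This is \eqref{eq-general}.

It remains to check that $\varphi(r)=\log(e+r)$ is admissible. Condition (i) holds with $\rho=\frac12$, because $\Phi_\varphi(t)\le e^t$ and $A(e+\varphi)^a\le\frac12\varphi+C(a,A)$. Condition (ii) holds because $\varphi\ge1$ and, for $j\ge1$, the function $(r\partial_r)^j\varphi$ is a polynomial in $r/(e+r)$.
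\end{proof}

\section{Invariant ultra-analytic classes}\label{sec-invariant}

\subsection{Transfer of doubling weights}

The principle that the equation replaces the weight $L_m$ by roughly $L_{\log m}$ is due to \cite[Section 5]{DHW}, where it is formulated under Fourier-side hypotheses on $L$. Proposition~\ref{prop-main} did not use \eqref{eq-V}, and it gives a version under a doubling condition. This covers the power, logarithmic and iterated-logarithm weights considered there.

\begin{proposition}[Transfer of weights]\label{prop-transfer}
Let $L$ be positive and nondecreasing, and suppose that $L_{2k}\le2^dL_k$ for some $d\ge1$ and all $k\ge1$. Put $\widetilde L_m=L_{\lceil\log(m+e)\rceil}$. If $V\in\mathcal U_L^\infty$ and $u\in L^p$ solves $\Lambda^su=Vu$, then $u\in\mathcal U_{\widetilde L}^p$.
\end{proposition}

\begin{proof}
Constants in this proof are independent of $m=|\alpha|$. Iterating the doubling condition gives
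\begin{equation}\label{eq-doubling}
 L_J\le(2J/k)^dL_k\le e^{2dJ/k}L_k,\qquad1\le k\le J.
\end{equation}
Together with monotonicity, this shows that $(L_J/L_k)^k\le e^{2dJ}$ for all $k\ge0$ and $J\ge1$.

Let $V$ satisfy \eqref{eq-class} in $L^\infty$ with the constant $A$, and take $\sigma=L_J/(2A)$. Then
\[
 \sigma\le Ce^{2dJ},\qquad
 \cV(\sigma)\le C\sum_{k\ge0}2^{-k}(L_J/L_k)^k\le Ce^{2dJ}.
\]
So Proposition~\ref{prop-main} applies with $N=Ce^{2dJ/s}$, and $\sigma N\le Ce^{J/c}$, where $1/c=2d(1+1/s)$. For $J=\lceil c\log(m+e)\rceil$ we have $\sigma N\le C(m+1)$, and therefore
\[
 \|D^\alpha u\|_p\le C^{m+1}\frac{m!}{L_J^m}\|u\|_p.
\]
Since $J\le\lceil\log(m+e)\rceil\le2J/c$, inequality \eqref{eq-doubling} gives $\widetilde L_m\le(4/c)^dL_J$. The claim follows.
\end{proof}

\subsection{The iterated-logarithm weight}

\begin{proof}[Proof of Theorem \ref{thm-invariant}]
The function $\log^*$ is nondecreasing, and $\log^*x\le1+\log^*y$ whenever $x,y\ge e$ and $\log x\le y$. Taking $x=2k+e$ and $y=k+e$ gives $L_{2k}\le2^\gamma L_k$, so Proposition~\ref{prop-transfer} applies. Taking $x=m+e$ and $y=\lceil\log(m+e)\rceil+e$ gives $L_m\le2^\gamma\widetilde L_m$. Hence $u\in\mathcal U_{\widetilde L}^p\subset\mathcal U_L^p$.
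\end{proof}

\end{document}
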